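\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{defnprop}[theorem]{Definitions and Basic Properties}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
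\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bla}{\boldsymbol{\lambda}}

\allowdisplaybreaks

\begin{document}

\title[A short proof of a multidimensional Szemer\'edi theorem]{A short proof of a multidimensional Szemer\'edi theorem in integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix positive integers $m_1<\cdots<m_n$. Guo, Miao, and Zhan proved that a subset of $[N]^n$ with no nontrivial configuration
\[
\bx,\ \bx+r^{m_1}\be_1,\ \ldots,\ \bx+r^{m_n}\be_n
\]
has density at most $(\log N)^{-c}$. We give a short proof of their theorem and of its ``popular'' version, the latter with implied constant $1$. The only outside inputs are Weyl's inequality and the basic properties of Gowers box norms. The two difficult steps of earlier arguments, concatenation and degree lowering, are both deduced from one convexity inequality.
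\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $[N]=\{1,\ldots,N\}$. By Szemer\'edi's theorem \cite{S75}, dense subsets of $[N]$ contain long arithmetic progressions, and Gowers \cite{G01} proved this with reasonable bounds. Bergelson and Leibman \cite{BL96} extended the qualitative statement to polynomial configurations in any dimension. Their proof is ergodic and gives no bounds.

For polynomials of distinct degrees, bounds have come from the degree-lowering method, which Peluse \cite{Pel19} introduced over finite fields. In the integers it was applied to $x,x+r,x+r^2$ by Peluse and Prendiville \cite{PP24,PP22}, and to longer progressions by Peluse \cite{Pel20}; see also Shao and Wang \cite{SW25}. Multidimensional results over finite fields were obtained by Kuca \cite{Kuc24,Kuc24b} and recently by He and Shao \cite{HS26}. Peluse, Prendiville, and Shao \cite{PPS24} treated $(x,y),(x+r,y),(x,y+r^2)$ in $\Z^2$, and Guo, Miao, and Zhan then proved the following.

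\begin{theorem}[{\cite[Theorem 1.1]{GMZ26}}]\label{main}
Let $n\geq2$, let $m_1<\cdots<m_n$ be positive integers, and let $N_1,\ldots,N_n$ be positive integers with $N_n$ sufficiently large and
\begin{equation}\label{sides}
N_n^{1/m_n}\leq\cdots\leq N_1^{1/m_1}.
\end{equation}
Suppose that $A\subset\prod_i[N_i]$ contains no configuration $\bx,\bx+r^{m_1}\be_1,\ldots,\bx+r^{m_n}\be_n$ with $r\neq0$. Then
\[
|A|\leq(\log N_n)^{-c}\prod_{1\leq i\leq n}N_i,
\]
where $c>0$ depends only on $n,m_1,\ldots,m_n$.
\end{theorem}

The purpose of this paper is to give a simpler proof. Like \cite{PPS24,GMZ26}, we actually find a ``popular'' difference.

\begin{theorem}\label{popular}
For $n\geq2$ and positive integers $m_1<\cdots<m_n$, there is a constant $C>0$ with the following property. Let $\delta\in(0,1/10)$ and $N_1,\ldots,N_n\geq\exp(\delta^{-C})$. If $A\subset\prod_i[N_i]$ has density $\mu_A$, then for some integer $r\geq1$,
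\[
\left|\left\{\bx\in A:\bx+r^{m_i}\be_i\in A\text{ for all }i\in[n]\right\}\right|\geq\left(\mu_A^{n+1}-\delta\right)\prod_{1\leq i\leq n}N_i.
\]
\end{theorem}

\begin{remark}
Condition \eqref{sides} gives $N_i\geq N_n^{1/m_n}$ for all $i$. Hence Theorem \ref{popular} contains \cite[Theorem 1.2]{GMZ26}, with $\geq$ in place of $\gtrsim_n$. For a set as in Theorem \ref{main}, the choice $\delta=(m_n^{-1}\log N_n)^{-1/C}$ forces $\mu_A^{n+1}\leq\delta$. This proves Theorem \ref{main} with $c=1/(2C(n+1))$.
\end{remark}

The proof in \cite{GMZ26} combines an energy increment with an inverse theorem, which is a special case of a theorem of Kosz, Mirek, Peluse, Wan, and Wright \cite{KMPWW24}. In both papers the inverse theorem rests on the PET and concatenation theory of Kravitz, Kuca, and Leng \cite{KKL26}, followed by degree lowering. In \cite{GMZ26}, degree lowering passes information back and forth between coordinates. It ends in a separate one-dimensional case, where one chooses a large Fourier coefficient of each derivative of a dual function and shows that the chosen frequencies have ``low rank''.

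Our main ingredient is Lemma \ref{convexity}. A box norm of an average $F=\E_rG_r$ involves one copy of $F$ for each vertex of a cube. We expand the average at \emph{one} vertex, keep $F$ at the others, and use the convexity of a box norm of lower order. This is a variant of the dual-difference interchange of \cite[Lemma 6.3]{PP24} and \cite[Lemma 3.6]{KKL24}, but its conclusion still contains the derivatives of $F$ itself. That has two consequences.
\begin{enumerate}[(i)]
\item Degree lowering reduces to Parseval's identity (Lemma \ref{lowering}). There is no low-rank analysis, no transfer between coordinates, and no separate base case.
\item No general concatenation theorem is needed. We feed the PET estimate back into itself a bounded number of times (Proposition \ref{concatenation}).
\end{enumerate}
PET induction is still used, and we prove the form that we need. Finally, we replace the inverse theorem by an almost periodicity statement with a fixed factorial modulus (Theorem \ref{periodicity}). This modulus is much larger than the one in \cite{GMZ26}, but it only affects the value of $C$, and it turns the energy increment into a single pigeonholing over a fixed nested sequence of partitions.

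The remaining ideas come from earlier work. PET induction is due to Bergelson \cite{B87}, and the fact that for distinct degrees it leaves only one direction goes back to Chu, Frantzikinakis, and Host \cite{CFH11}. Concatenation originates with Tao and Ziegler \cite{TZ16}, and reaching a global norm by adding independent copies of the PET directions is the approach of \cite{Kuc24b,KKL26}. Improving the directions of a box norm one at a time through a dual function is in the spirit of the seminorm smoothing of Frantzikinakis and Kuca \cite{FK25}. The induction that replaces functions by phases is Peluse's \cite{Pel19}, with variable frequencies as in \cite{Kuc24,KMPWW24,GMZ26}. The deduction of Theorem \ref{popular} follows the outline of \cite{PPS24}, uses the partitions of \cite{GMZ26}, and ends with an inequality of Chu \cite{Chu11}.

\textit{Plan of the paper.} Section \ref{sec:notation} fixes notation. Section \ref{sec:proof} states Theorem \ref{periodicity} and deduces Theorem \ref{popular} from it. Theorem \ref{periodicity} is proved in Appendix \ref{app:convexity}, apart from the PET lemma, which is proved in Appendix \ref{app:pet}.

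\section{Notation}\label{sec:notation}

We write $[\pm N]=\{-N,\ldots,N\}$, $\T=\mathbb{R}/\Z$ and $e(\alpha)=\exp(2\pi i\alpha)$. The distance from $\alpha$ to $\Z$ is $\|\alpha\|$, and $\be_1,\ldots,\be_n$ is the standard basis of $\Z^n$, or its image in a quotient. A function is $1$-bounded if it takes values in the closed complex unit disc. The symbol $\E$ denotes an average, uniform unless a law is indicated, and the norms $\|\cdot\|_1,\|\cdot\|_2$ on a finite group use the uniform probability measure. An average over $r$ with no stated range is over $[N]$. A maximum over the empty set is $0$.

The constants $C\geq1$ and $c>0$, and those implied by $O(\cdot)$ and $\lesssim$, depend only on $n,m_1,\ldots,m_n$ and on any subscripts. They may change from one occurrence to the next.

Replacing $r$ by $r^2$ shows that Theorem \ref{popular} for $(2m_1,\ldots,2m_n)$ implies it for $(m_1,\ldots,m_n)$. We therefore assume from now on that
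\[
2\leq m_1<\cdots<m_n.
\]

\section{Proof of Theorem \ref{popular}}\label{sec:proof}

For a finite abelian group $X$, a tuple $\bv=(v_1,\ldots,v_n)\in X^n$ and functions $f_0,\ldots,f_n$ on $X$, define the counting operator
\[
\Lambda_{N;\bv}(f_0,\ldots,f_n):=\E_{x\in X,\,r\in[N]}f_0(x)\prod_{1\leq i\leq n}f_i(x+r^{m_i}v_i).
\]
It is almost periodic in each of $f_1,\ldots,f_n$, in the following sense.

\begin{theorem}\label{periodicity}
There is a constant $C$ with the following property. Let $\delta\in(0,1/10)$, let $N\geq R\geq\delta^{-C}$ be integers, and let $f_0,\ldots,f_n$ be $1$-bounded. Suppose that $k\in[n]$ and that $t$ is a multiple of $R!$ with $|t|\leq N^{m_k}/R$. Then replacing $f_k$ by $f_k(\cdot+tv_k)$ changes $\Lambda_{N;\bv}(f_0,\ldots,f_n)$ by at most $\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{popular}]
Put $\varepsilon=\delta/(10n^2)$ and $R=\lceil\varepsilon^{-C}\rceil$, with $C$ from Theorem \ref{periodicity}. Set
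\[
Q=R!,\qquad J=\lceil n\varepsilon^{-2}\rceil,\qquad q_j=Q^j,\qquad L_j=Q^{3J-2j}\qquad(0\leq j\leq J).
\]
Since $\log L_0\leq\delta^{-O(1)}$, we may assume that $L_0^{m_i}\leq\varepsilon N_i$ for all $i$. Let $N_i'$ be the least multiple of $L_0^{m_i}$ which is at least $N_i+L_0^{m_i}$. Identify $X=\prod_i\Z/N_i'\Z$ with $\prod_i[N_i']$, and let $f$ be the indicator function of $A$ in $X$. As $N_i'\leq(1+2\varepsilon)N_i$, we have $\E f\geq\mu_A-2n\varepsilon$.

\smallskip
\textbf{Step 1}: choosing a scale. Cut each line of $X$ in the direction $\be_i$ into consecutive intervals of length $L_j^{m_i}$, and cut each interval into residue classes modulo $q_j^{m_i}$. Call this partition $\mathcal{B}_{i,j}$, and let $P_{i,j}$ be the associated conditional expectation, which averages over atoms. Since $\mathcal{B}_{i,j+1}$ refines $\mathcal{B}_{i,j}$, Pythagoras' theorem gives
\[
\sum_{0\leq j<J}\sum_{1\leq i\leq n}\|P_{i,j+1}f-P_{i,j}f\|_2^2\leq n.
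\]
So we can fix $j<J$ such that
\begin{equation}\label{stable}
\|P_{i,j+1}f-P_{i,j}f\|_2\leq\varepsilon\quad\text{for all }i\in[n].
\end{equation}
Put $g_i=P_{i,j}f$, $v_i=q_j^{m_i}\be_i$, $N=L_j/(Qq_j)\geq Q^2$, and $\Lambda=\Lambda_{N;\bv}$.

\smallskip
\textbf{Step 2}: replacing $f$ by $g_i$. Let $i\in[n]$ and fix $1$-bounded functions in all the other slots of $\Lambda$. As a functional of the function $g$ in slot $i$, the operator has the form $\E_{\bx}g(\bx)\Phi(\bx)$. The atoms of $\mathcal{B}_{i,j+1}$ are progressions of step $Q^{m_i}v_i$ and length $\ell=(N/Q^2)^{m_i}$. For $|u|<\ell$, Theorem \ref{periodicity} applies with $t=uQ^{m_i}$ to every $1$-bounded $g$, so $\|\Phi-\Phi(\cdot-tv_i)\|_1\leq\varepsilon$. Hence
\[
\|\Phi-P_{i,j+1}\Phi\|_1\leq\frac1\ell\sum_{|u|<\ell}\|\Phi-\Phi(\cdot-uQ^{m_i}v_i)\|_1\leq2\varepsilon.
\]
Since $P_{i,j+1}$ is self-adjoint, replacing $f$ by $P_{i,j+1}f$ in slot $i$ costs at most $2\varepsilon$. By \eqref{stable}, passing on to $g_i$ costs at most $\varepsilon$ more. Treating the slots in turn gives
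\[
\Lambda(f,f,\ldots,f)\geq\Lambda(f,g_1,\ldots,g_n)-3n\varepsilon.
\]

\smallskip
\textbf{Step 3}: the lower bound. For $r\in[N]$, the number $(q_jr)^{m_i}$ is a multiple of $q_j^{m_i}$ and is at most $\varepsilon L_j^{m_i}$. Thus $\bx$ and $\bx+r^{m_i}v_i$ share an atom of $\mathcal{B}_{i,j}$ for all but a proportion $\varepsilon$ of the points $\bx$. It follows that
\[
\Lambda(f,g_1,\ldots,g_n)\geq\E(fg_1\cdots g_n)-n\varepsilon.
\]
With the convention $0/0=0$, the mean of $f/g_i$ on each atom of $\mathcal{B}_{i,j}$ is $0$ or $1$. As in \cite{Chu11}, H\"older's inequality gives
\[
(\E f)^{n+1}\leq\E(fg_1\cdots g_n)\prod_{1\leq i\leq n}\E(f/g_i)\leq\E(fg_1\cdots g_n).
\]
Altogether,
\[
\Lambda(f,\ldots,f)\geq\mu_A^{n+1}-2n(n+1)\varepsilon-4n\varepsilon\geq\mu_A^{n+1}-\delta.
\]
So for some $r\in[N]$, at least $(\mu_A^{n+1}-\delta)|X|$ points $\bx\in A$ satisfy $\bx+(q_jr)^{m_i}\be_i\in A$ for all $i$, with addition in $X$. None of these sums wraps around, since $N_i+L_0^{m_i}\leq N_i'$. As $|X|\geq\prod_iN_i$, the difference $q_jr$ is as required.
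\end{proof}

\appendix
\section{Degree lowering and concatenation by convexity}\label{app:convexity}

Here we prove Theorem \ref{periodicity}. Until the last paragraph of this appendix, and throughout Appendix \ref{app:pet}, we work in the model case
\begin{equation}\label{model}
X=\prod_{1\leq i\leq n}\Z/4N^{m_i}\Z,\qquad v_i=\be_i.
\end{equation}
Given $k\in[n]$, we abbreviate $m=m_k$, $K=4N^m$, $Z=\Z/K\Z$ and $\widehat Z=K^{-1}\Z/\Z\subset\T$. All Fourier transforms, convolutions and differences are taken in the direction $\be_k$. A \emph{measure} always means a symmetric probability measure on $Z$.

\begin{defnprop}
Let $f:X\to\mathbb{C}$.
\begin{enumerate}[(i)]
\item For $\xi\in\widehat Z$ and a measure $\nu$, put
\[
\widehat f(\bx,\xi)=\E_{y\in Z}f(\bx+y\be_k)e(-\xi y),\qquad f*\nu(\bx)=\E_{y\sim\nu}f(\bx+y\be_k),
\]
and $\widehat\nu(\xi)=\E_{y\sim\nu}e(\xi y)\in[-1,1]$. If $f$ is $1$-bounded, then $\sum_\xi|\widehat f(\bx,\xi)|^2\leq1$ for each $\bx$.

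\item Put $\Delta_af(\bx)=f(\bx)\overline{f(\bx+a\be_k)}$ and $\Delta_{\ba}=\Delta_{a_1}\cdots\Delta_{a_s}$. Thus $\Delta_{\ba}f=f\cdot\Delta^*_{\ba}f$, where $\Delta_{\ba}^*f$ is the product of the remaining $2^s-1$ translates of $f$ and $\overline f$.

\item Let $\bnu=(\nu_1,\ldots,\nu_s)$ be a list of $s\geq1$ measures. We write $\ba\sim\bnu^2$ when the $a_j$ are independent with laws $\nu_j*\nu_j$, and set
\[
\|f\|_{\bnu}^{2^s}=\E_{\ba\sim\bnu^2}\E_{\bx}\Delta_{\ba}f(\bx),\qquad\mathcal{D}_{\bnu}f=\E_{\ba\sim\bnu^2}\Delta_{\ba}^*f.
\]
The order of the list is irrelevant. If all $\nu_j$ are uniform we write $\|f\|_{U^s}$. For a second list $\bmu$, of length $p\geq0$, the definition gives
\begin{equation}\label{nesting}
\|f\|_{\bmu,\bnu}^{2^{p+s}}=\E_{\ba\sim\bmu^2}\|\Delta_{\ba}f\|_{\bnu}^{2^s}.
\end{equation}

\item The quantity $\|f\|_{\bnu}$ is the $L^{2^s}$ norm in $\bx$ of the Gowers box norm of $\ba\mapsto f(\bx+(a_1+\cdots+a_s)\be_k)$ on $\prod_j(Z,\nu_j)$. We use two standard consequences of the Cauchy--Schwarz inequality; see \cite[Appendix B]{GT10}. First, $\|\cdot\|_{\bnu}$ is a seminorm. Second, let $\omega_1,\ldots,\omega_s$ be independent random variables with finite ranges, let $a_j=a_j(\omega_j)$ have law $\nu_j$, and let $b_j(\bx,\omega)$ be a $1$-bounded function not involving $\omega_j$. Then
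\begin{equation}\label{boxCS}
\Big|\E_{\bx,\omega}f\big(\bx+(a_1+\cdots+a_s)\be_k\big)\prod_{1\leq j\leq s}b_j(\bx,\omega)\Big|\leq\|f\|_{\bnu}.
\end{equation}
\end{enumerate}
\end{defnprop}

For $R\geq1$ define the major arcs
\[
\M_d(R,H)=\{\alpha\in\T:\|q\alpha\|\leq RH^{-d}\text{ for some integer }1\leq q\leq R\}.
\]
Each $q$ contributes $q$ arcs of total length at most $2RH^{-d}$, so
\begin{equation}\label{count}
|\widehat Z\cap\M_m(R,H)|\lesssim R^2(N/H)^m\qquad(1\leq H\leq N).
\end{equation}
We use Weyl's inequality in the following form. It needs no lower bound on $H$, because for $H\leq\eta^{-O_d(1)}$ it holds trivially once $C_d$ is enlarged.

\begin{lemma}[{\cite[Lemma 1.1.16]{Tao12}}]\label{weyl}
Let $d,H\geq1$ and $\eta\in(0,1/2]$. If
\[
\Big|\E_{r\in[H]}e(\alpha_1r+\cdots+\alpha_dr^d)\Big|\geq\eta,
\]
then $\alpha_j\in\M_j(\eta^{-C_d},H)$ for all $j\in[d]$.
\end{lemma}

\begin{defn}
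A \emph{$k$-weight} is a family $w=(w_r)_{r\in\Z}$ of the form
\begin{equation}\label{weight}
w_r(\bx)=f_0(\bx)\prod_{1\leq i<k}f_i(\bx+r^{m_i}\be_i)\prod_{k<i\leq n}e(\alpha_i(\bx)r^{m_i}),
\end{equation}
with $1$-bounded $f_i$ and arbitrary $\alpha_i:X\to\T$. A \emph{$k$-dual function} is a function
\begin{equation}\label{dual}
F(\bx)=\E_{w\in\mathcal{W}}\E_{r}w_r(\bx-r^m\be_k),
\end{equation}
where $\mathcal{W}$ is a finite nonempty multiset of $k$-weights. Having fixed this representation, we let $F_{\ba}$ be the function obtained by putting $\Delta_{\ba}w_r$ in place of $w_r$.
\end{defn}

Products, conjugates and translates of $k$-weights are $k$-weights. In particular, \emph{each $F_{\ba}$ is again a $k$-dual function}. Our key inequality compares $F_{\ba}$ with $\Delta_{\ba}F$.

\begin{lemma}[Convexity]\label{convexity}
Let $F$ be a $k$-dual function, and let $\bmu,\bnu$ be lists of $p\geq0$ and $s\geq1$ measures. Then
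\[
\|F\|_{\bmu,\bnu}^{2^{p+s}}\leq\E_{\ba\sim\bmu^2}\E_{\bx}F_{\ba}(\bx)\,\mathcal{D}_{\bnu}(\Delta_{\ba}F)(\bx).
\]
\end{lemma}

\begin{proof}
For $p=0$ the two sides agree by definition. Let $p\geq1$, and write \eqref{dual} as $F=\E_{w,r}G_{w,r}$. Then $\Delta_{\bb}F=\E_{w,r}G_{w,r}\,\Delta^*_{\bb}F$. Since $\|\cdot\|_{\bmu}^{2^p}$ is convex,
\[
\|\Delta_{\bb}F\|_{\bmu}^{2^p}\leq\E_{w,r}\|G_{w,r}\,\Delta_{\bb}^*F\|_{\bmu}^{2^p}=\E_{\ba\sim\bmu^2}\E_{\bx}F_{\ba}(\bx)\,\Delta_{\bb}^*(\Delta_{\ba}F)(\bx).
\]
Now average over $\bb\sim\bnu^2$ and use \eqref{nesting}.
\end{proof}

The case $s=2$ gives degree lowering.

\begin{lemma}\label{lowering}
For every $k$-dual function $F$, every $p\geq1$ and every $\Omega\subset\widehat Z$,
\[
\|F\|_{U^{p+2}}^{2^{p+2}}\leq\E_{\ba\in Z^p}\E_{\bx}\max_{\xi\in\widehat Z\setminus\Omega}|\widehat{F_{\ba}}(\bx,\xi)|+|\Omega|\,\|F\|_{U^{p+1}}^{2^{p+1}}.
\]
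\end{lemma}

\begin{proof}
If $\bnu$ consists of two uniform measures, Fourier inversion shows that
\[
\mathcal{D}_{\bnu}g(\bx+y\be_k)=\sum_\xi|\widehat g(\bx,\xi)|^2\,\overline{\widehat g(\bx,\xi)}\,e(-\xi y).
\]
So Lemma \ref{convexity} yields
\[
\|F\|_{U^{p+2}}^{2^{p+2}}\leq\E_{\ba\in Z^p}\E_{\bx}\sum_\xi|\widehat{F_{\ba}}(\bx,\xi)|\,|\widehat{\Delta_{\ba}F}(\bx,\xi)|^3.
\]
By Parseval's identity, the frequencies outside $\Omega$ contribute at most the first term in the statement. Each $\xi\in\Omega$ contributes at most
\[
\E_{\ba,\bx}|\widehat{\Delta_{\ba}F}(\bx,\xi)|^2=\E_{b\in Z}e(\xi b)\|\Delta_bF\|_{U^p}^{2^p}\leq\|F\|_{U^{p+1}}^{2^{p+1}}.\qedhere
\]
\end{proof}

The case $s=1$ gives concatenation. Its starting point is the following output of PET induction, proved in Appendix \ref{app:pet}.

\begin{lemma}\label{pet}
There are an integer $l\geq1$, an even integer $s\geq2$, and nonzero homogeneous polynomials $\gamma_1,\ldots,\gamma_s\in\Z[h_1,\ldots,h_l]$ of degree $m-1$, all depending only on $k$ and $m_1,\ldots,m_n$, with the following property. For every $k$-dual function $F$, every $1$-bounded $f$ and every $H\in[N]$,
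\[
\Big|\E_{\bx}f(\bx)F(\bx)\Big|^C\lesssim\E_{\bh\in[\pm H]^l}\sup_{g_1,\ldots,g_s}\Big|\E_{\bx,r}f(\bx)\prod_{1\leq j\leq s}g_j(\bx+\gamma_j(\bh)r\be_k)\Big|+\frac HN,
\]
the supremum being over $1$-bounded functions.
\end{lemma}

\begin{proposition}\label{concatenation}
There are constants $S\geq2$ and $C$ such that, for $\delta\in(0,1/10)$ and $N\geq\delta^{-C}$, every $k$-dual function $F$ with $\|F\|_2\geq\delta$ satisfies $\|F\|_{U^S}\geq\delta^C$.
\end{proposition}

\begin{proof}
Take $l,s,\gamma_j$ from Lemma \ref{pet} and let $H\in[N]$. Below, $\bh$ is always uniform in $[\pm H]^l$. Let $\lambda_{j,\bh}$ be the law in $Z$ of $\gamma_j(\bh)t$, with $t$ uniform in $[\pm H]$. For a measure $\nu$, let $\nu*\bla_{\bh}$ denote the list $(\nu*\lambda_{1,\bh},\ldots,\nu*\lambda_{s,\bh})$, and $\nu^{*s}$ the $s$-fold convolution of $\nu$.

\smallskip
\textbf{Step 1}: for every $k$-dual function $F$, $1$-bounded $g$ and measure $\nu$,
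\begin{equation}\label{step1}
\Big|\E_{\bx}F(\bx)\,(g*\nu^{*s})(\bx)\Big|^C\lesssim\E_{\bh}\|g\|_{\nu*\bla_{\bh}}+\frac HN.
\end{equation}
Apply Lemma \ref{pet} with $f=g*\nu^{*s}$, and fix $\bh$ and $g_1,\ldots,g_s$. Replace $r$ by $r-t_1-\cdots-t_s$, with independent uniform $t_i\in[\pm H]$, at a cost of $O(H/N)$. Then translate $\bx$ by $\sum_i\gamma_it_i\be_k$. The inner average becomes
\[
\E_{\bx,r}\E_{t_i\in[\pm H],\,y_i\sim\nu}g\Big(\bx+\sum_i(y_i+\gamma_it_i)\be_k\Big)\prod_jg_j\Big(\bx+\gamma_jr\be_k+\sum_i(\gamma_i-\gamma_j)t_i\be_k\Big).
\]
The factor $g_j$ does not involve $\omega_j=(t_j,y_j)$. So \eqref{boxCS}, applied for each $r$, proves \eqref{step1}.

\smallskip
\textbf{Step 2}: for every list $\bmu$ of $p\geq0$ measures and every measure $\nu$,
\begin{equation}\label{step2}
\|F\|_{\bmu,\nu}^{C_p}\lesssim\E_{\bh}\|F\|_{\bmu,\nu*\bla_{\bh}}+\frac HN.
\end{equation}
Indeed,
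\[
\|F\|_{\bmu,\nu}^{2^{p+1}}=\E_{\ba\sim\bmu^2}\E_{\bx}\sum_\xi\widehat\nu(\xi)^2\,|\widehat{\Delta_{\ba}F}(\bx,\xi)|^2,
\]
and the same formula holds for $\sigma=\nu^{*(s/2)}$ with $\widehat\nu(\xi)^s$ in place of $\widehat\nu(\xi)^2$. Also $\mathcal{D}_\sigma g=\overline g*\nu^{*s}$. Hence H\"older's inequality and Lemma \ref{convexity} give
\[
\|F\|_{\bmu,\nu}^{2^ps}\leq\|F\|_{\bmu,\sigma}^{2^{p+1}}\leq\E_{\ba\sim\bmu^2}\E_{\bx}F_{\ba}(\bx)\,\big(\overline{\Delta_{\ba}F}*\nu^{*s}\big)(\bx).
\]
Raise this to the power $C$, use Jensen's inequality, and apply \eqref{step1} to each dual function $F_{\ba}$. This gives \eqref{step2}, because \eqref{nesting} and H\"older's inequality imply
\[
\E_{\ba\sim\bmu^2}\|\overline{\Delta_{\ba}F}\|_{\nu*\bla_{\bh}}\leq\|F\|_{\bmu,\nu*\bla_{\bh}}^{2^p}\leq\|F\|_{\bmu,\nu*\bla_{\bh}}.
\]

\smallskip
\textbf{Step 3}: put $\phi_j(\xi)=\E_{\bh}\widehat{\lambda_{j,\bh}}(\xi)^2\in[0,1]$. There is a positive integer $T=O(1)$ such that
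\begin{equation}\label{step3}
\sum_{\xi\in\widehat Z}\phi_j(\xi)^T\lesssim(N/H)^m\quad\text{for all }j\in[s].
\end{equation}
We have $\phi_j(\xi)=\E_{\bu\in[\pm H]^{l+2}}e(\xi\Psi(\bu))$, where $\Psi(\bh,t,t')=\gamma_j(\bh)(t+t')$ is nonzero and homogeneous of degree $m$. Fix an integer vector $\bu_0$ with $\Psi(\bu_0)\neq0$. We claim that $\phi_j(\xi)\geq\eta$, with $\eta\in(0,1/2]$, implies $\xi\in\M_m(\eta^{-C},H)$. Let $H'=\lfloor c\eta H\rfloor$ with $c$ small. If $H'=0$ the claim is trivial. Otherwise, translating $\bu$ by $r\bu_0$ with $r\in[H']$ changes the average by at most $\eta/2$, so for some $\bu$,
\[
\Big|\E_{r\in[H']}e(\xi\Psi(\bu+r\bu_0))\Big|\geq\eta/2.
\]
The coefficient of $r^m$ in the phase is $\xi\Psi(\bu_0)$, and Lemma \ref{weyl} gives the claim. By \eqref{count}, there are $O(\eta^{-C}(N/H)^m)$ frequencies with $\phi_j(\xi)\geq\eta$. Summing over dyadic $\eta$ proves \eqref{step3} for any fixed $T>C$.

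\smallskip
\textbf{Step 4}: iteration. Begin with the list consisting of the point mass at $0$, whose norm is $\|F\|_2$. In one round, apply \eqref{step2} once to each entry present at the start of the round, with a new independent $\bh$ each time. After $T$ rounds there are $S=s^T$ entries. We have used \eqref{step2} only $O(1)$ times, so Jensen's inequality gives
\begin{equation}\label{step4}
\|F\|_2^C\lesssim\E\|F\|_{\nu_1,\ldots,\nu_S}+\frac HN.
\end{equation}
Here each $\nu_i$ is a random measure $\lambda_{j_1,\bh_1}*\cdots*\lambda_{j_T,\bh_T}$, with fixed indices $j_1,\ldots,j_T$ and independent $\bh_1,\ldots,\bh_T$. We do not need different $\nu_i$ to be independent.

Let $\rho_i=\sum_\xi\widehat{\nu_i}(\xi)^2\geq1$. By \eqref{step3} and H\"older's inequality,
\[
\E\rho_i=\sum_\xi\phi_{j_1}(\xi)\cdots\phi_{j_T}(\xi)\lesssim(N/H)^m.
\]
Fourier inversion gives $\nu_i*\nu_i\leq\rho_i/K$ pointwise. Since $S\geq2$, formula \eqref{nesting} expresses $\|F\|_{\nu_1,\ldots,\nu_S}^{2^S}$ as the integral of a nonnegative function against $\nu_i*\nu_i$. We may therefore make the entries uniform one at a time, losing a factor $\rho_i$ each time:
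\[
\|F\|_{\nu_1,\ldots,\nu_S}\leq(\rho_1\cdots\rho_S)^{1/2^S}\|F\|_{U^S}\leq(\rho_1+\cdots+\rho_S)\|F\|_{U^S}.
\]
Thus \eqref{step4} becomes $\|F\|_2^C\lesssim(N/H)^m\|F\|_{U^S}+H/N$. Taking $H=\lfloor\delta^{C'}N\rfloor$ for a large constant $C'$ completes the proof.
\end{proof}

We now replace the functions $f_k$ by phases, one at a time. For $1$-bounded $f_1,\ldots,f_k$ and arbitrary $\alpha_{k+1},\ldots,\alpha_n:X\to\T$, where $0\leq k\leq n$, write
\[
I_k=\E_{\bx}\Big|\E_r\prod_{1\leq i\leq k}f_i(\bx+r^{m_i}\be_i)\prod_{k<i\leq n}e(\alpha_i(\bx)r^{m_i})\Big|.
\]

\begin{proposition}\label{induction}
There is a constant $C$ such that the following hold for $k\in[n]$, $\delta\in(0,1/10)$ and $N\geq\delta^{-C}$.
\begin{enumerate}[(a)]
\item Every $k$-dual function $F$ satisfies
\[
\E_{\bx}\max_{\xi\in\widehat Z\setminus\M_m(\delta^{-C},N)}|\widehat F(\bx,\xi)|\leq\delta.
\]
\item If $F$ is a $k$-dual function and $\|F\|_2\geq\delta$, then $\E_{\bx}\max_{\xi}|\widehat F(\bx,\xi)|\geq\delta^C$.
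\item If $I_k\geq\delta$, then $I_{k-1}\geq\delta^C$ for some $\alpha_k:X\to\T$, with the same $f_1,\ldots,f_{k-1}$ and $\alpha_{k+1},\ldots,\alpha_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $F$ comes from the single weight \eqref{weight}, then
\[
\widehat F(\bx,\xi)=\E_{y\in Z}e(-\xi y)\E_rw_r(\bx+y\be_k)e(-\xi r^m).
\]
So for every nonempty $\Omega\subset\widehat Z$ there is a function $\alpha_k:X\to-\Omega$ with
\begin{equation}\label{tophase}
\E_{\bx}\max_{\xi\in\Omega}|\widehat F(\bx,\xi)|\leq\E_{\bx}\max_{\xi\in\Omega}\Big|\E_rw_r(\bx)e(-\xi r^m)\Big|\leq I_{k-1}.
\end{equation}
We argue by induction on $k$, assuming (c) for all smaller indices. For $k=1$ nothing is assumed.

(a) By the triangle inequality, we may assume that $F$ comes from a single weight. Suppose that the left side of \eqref{tophase} exceeds $\delta$ for some $\Omega$. Applying (c) with $k-1,\ldots,1$ gives $I_0\geq\delta^{O(1)}$. Hence $|\E_re(\sum_i\alpha_i(\bx)r^{m_i})|\geq\delta^{O(1)}$ for some $\bx$. The exponents $m_i$ are distinct, so Lemma \ref{weyl} puts $\alpha_k(\bx)$ in $\M_m(\delta^{-C},N)$, with $C$ independent of $\Omega$. Thus $\Omega$ meets these major arcs, and (a) follows.

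(b) Proposition \ref{concatenation} gives $\|F\|_{U^S}\geq\delta^{O(1)}$. Suppose that $\|F\|_{U^{p+2}}^{2^{p+2}}\geq2\eta$, where $1\leq p\leq S-2$ and $\eta=\delta^{O(1)}\leq\delta$. Apply Lemma \ref{lowering} with $\Omega=\widehat Z\cap\M_m(\eta^{-C},N)$. By (a) for the dual functions $F_{\ba}$, the first term there is at most $\eta$. By \eqref{count}, $|\Omega|\leq\eta^{-O(1)}$. Hence $\|F\|_{U^{p+1}}\geq\delta^{O(1)}$. After $S-2$ such steps,
\[
\delta^{O(1)}\leq\|F\|_{U^2}^4=\E_{\bx}\sum_\xi|\widehat F(\bx,\xi)|^4\leq\E_{\bx}\max_\xi|\widehat F(\bx,\xi)|.
\]

(c) Choose a $1$-bounded $f_0$ which removes the absolute value in $I_k$. Then $I_k=\E_{\bx}f_k(\bx)F(\bx)$, where $F$ comes from the weight \eqref{weight}. So $\|F\|_2\geq\delta$, and we conclude by (b) and \eqref{tophase} with $\Omega=\widehat Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodicity}]
Consider first the model case \eqref{model}, and suppose that the conclusion fails. Put $g=\frac12(f_k-f_k(\cdot+t\be_k))$. Then $I_n\geq\delta/2$, with $g$ in place of $f_k$. Proposition \ref{induction}(c) for the indices $n,\ldots,k+1$ gives $I_k\geq\delta^{O(1)}$. As above, $I_k=\E gF$ for a $k$-dual function $F$, and
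\[
\E gF=\E f_kF',\qquad\text{where }F'=\tfrac12\big(F-F(\cdot-t\be_k)\big).
\]
Now $F'$ is also a $k$-dual function, the minus sign being absorbed in $f_0$. So Proposition \ref{induction}(b) gives $\E_{\bx}\max_\xi|\widehat{F'}(\bx,\xi)|\geq2\eta$ for some $\eta=\delta^{O(1)}\leq\delta$. By part (a), the frequencies outside $\M_m(R_0,N)$ contribute at most $\eta$, where $R_0=\delta^{-O(1)}$. Neither $\eta$ nor $R_0$ depends on $R$, so we may assume that $R>\pi R_0/\eta$. Every $q\leq R_0$ then divides $t$. For $\xi\in\M_m(R_0,N)$ this gives $\|t\xi\|\leq|t|R_0N^{-m}\leq R_0/R$, and therefore
\[
|\widehat{F'}(\bx,\xi)|=\tfrac12|1-e(-t\xi)|\,|\widehat F(\bx,\xi)|\leq\pi R_0/R<\eta.
\]
This is a contradiction.

Now let $X$ and $\bv$ be arbitrary. Represent the points $\by$ of the model group by integers $0\leq y_i<4N^{m_i}$. For $z\in X$ put $f_i^z(\by)=f_i(z+\sum_jy_jv_j)$, except that $f_0^z$ is set to zero outside $\prod_j[N^{m_j},2N^{m_j})$. Then
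\[
\Lambda_{N;\bv}(f_0,\ldots,f_n)=4^n\E_{z\in X}\Lambda_{N;(\be_1,\ldots,\be_n)}(f_0^z,\ldots,f_n^z).
\]
This identity remains true when $f_k$ and $f_k^z$ are translated by $tv_k$ and $t\be_k$ respectively: since $|t|\leq N^{m_k}$, no coordinate wraps around in either case. It remains to apply the model case with $4^{-n}\delta$ in place of $\delta$.
\end{proof}

\section{PET induction}\label{app:pet}

\begin{proof}[Proof of Lemma \ref{pet}]
We use vectors $Q\in\Z[r,h_1,\ldots,h_l]^n$ which vanish at $r=0$. The $h_i$ are formal variables, and one more is added at each step. The degree and leading term of $Q$ are always taken with respect to $r$. Call $Q$ \emph{good} if its leading term is $\gamma(\bh)r^d\be_k$, where $1\leq d\leq m$ and $\gamma$ is nonzero and homogeneous of degree $m-d$.

Fix $f$ and $H$. For a finite set $\cQ$ of good vectors, a member $B\in\cQ$ of maximal degree, and $D\geq0$, put
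\[
\Gamma_D(\cQ,B)=\E_{\bh\in[\pm H]^l}\sup\Big|\E_{\bx,r}f(\bx)\,e\big(P_{\bx+B(r)}(r)\big)\prod_{Q\in\cQ}g_Q(\bx+Q(r))\Big|.
\]
The supremum is over $1$-bounded functions $g_Q$ and families $(P_{\by})_{\by\in X}$ of real polynomials of degree at most $D$. When $D=0$ the phase can be absorbed in $g_B$, and we write $\Gamma(\cQ)$. By \eqref{weight} and \eqref{dual}, we have $|\E fF|\leq\Gamma_{m_n}(\cQ,B)$ for
\[
l=0,\qquad B=-r^m\be_k,\qquad\cQ=\{B\}\cup\{B+r^{m_i}\be_i:1\leq i<k\}.
\]
These vectors are good because $m_i<m$ for $i<k$.

\smallskip
\textbf{Step 1}: differencing. Suppose that $d=\deg B\geq2$; initially $d=m\geq2$. Let $t=h_{l+1}$ be a new variable. For $Q\in\cQ\cup\{0\}$ with $Q\neq B$, define
\[
Q^*(r)=B(r)+(Q-B)(r+t)-(Q-B)(t).
\]
Let $\cQ'$ consist of $\cQ\setminus\{B\}$ and all the $Q^*$.

Each $Q^*$ is good and has degree at most $d$. Indeed, if $\deg Q=d$, then $Q^*$ has the same leading term as $Q$. Otherwise, let $\beta(\bh)r^d\be_k$ be the leading term of $B$, and let $\gamma(\bh)\be_k$ be the coefficient of $r^{d-1}$ in $Q$, which is either its leading coefficient or zero. Then $Q^*$ has leading term
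\[
\big(\gamma(\bh)-d\,t\,\beta(\bh)\big)r^{d-1}\be_k.
\]
The coefficient is homogeneous of degree $m-d+1$, and it is nonzero because $t$ is a new variable.

For $1$-bounded functions $u_r$ on $X$, $r\in\Z$, van der Corput's inequality states that
\[
\Big(\E_{\by}\big|\E_ru_r(\by)\big|\Big)^2\lesssim\E_{t\in[\pm H]}\Big|\E_{\by,r}u_r(\by)\overline{u_{r+t}(\by)}\Big|+\frac HN.
\]
(Average over the shifts of $r$ by elements of $[H]$, and apply Cauchy--Schwarz.) In $\Gamma_D(\cQ,B)$ substitute $\by=\bx+B(r)$, discard $g_B(\by)$, and apply this inequality to
\[
u_r(\by)=f(\by-B(r))\,e(P_{\by}(r))\prod_{Q\in\cQ\setminus\{B\}}g_Q(\by+Q(r)-B(r)).
\]
Then return to the variable $\bx$. The factors of $\overline{u_{r+t}}$ other than the phase become $1$-bounded functions evaluated at $\bx+Q^*(r)$, once the translations by $(Q-B)(t)$ are absorbed in them. Functions attached to equal vectors are multiplied together. The new phase $P_{\by}(r)-P_{\by}(r+t)$ has degree at most $D-1$, and it vanishes if $D=0$. Therefore
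\begin{align}
\Gamma_D(\cQ,B)^2&\lesssim\Gamma_{D-1}(\cQ'\cup\{B\},B)+H/N\qquad(D\geq1),\label{pet1}\\
\Gamma(\cQ)^2&\lesssim\Gamma(\cQ')+H/N.\label{pet2}
\end{align}
We first apply \eqref{pet1} $m_n$ times, which removes the phase. We then apply \eqref{pet2} as long as some member has degree at least $2$, choosing $B$ as follows.

\smallskip
\textbf{Step 2}: termination. Let $\tau_j$ be the number of distinct leading terms of degree $j$ among the nonzero differences $Q-B$, $Q\in\cQ\cup\{0\}$. Call $(\tau_m,\ldots,\tau_1)$ the \emph{type} of $(\cQ,B)$. Since $Q^*-B$ and $Q-B$ have the same leading term, $B\notin\cQ'$, and the differences $Q-B$ with $Q\in\cQ'\cup\{0\}$ have the same set of leading terms as before.

If some $Q\in\cQ'$ has $\deg(Q-B)<d$, let $B'\in\cQ'$ minimize this degree; note that $\deg B'=d$. Otherwise let $B'$ be any member of $\cQ'$ of maximal degree. In both cases $B'$ has maximal degree in $\cQ'$, and $j=\deg(B'-B)$ is the least value of $\deg(Q-B)$ on $\cQ'\cup\{0\}$. Passing from $Q-B$ to $Q-B'$ preserves the leading terms of degree greater than $j$. It translates the $\tau_j$ leading coefficients of degree $j$ by a common vector, and exactly one of them becomes zero. So the type of $(\cQ',B')$ is lexicographically smaller than that of $(\cQ,B)$.

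The lexicographic order on $\Z_{\geq0}^m$ is a well-order, so the process stops. It involves only formal polynomials, so its length and its outcome depend only on $k$ and $m_1,\ldots,m_n$. The final set consists of good linear vectors $\gamma_j(\bh)r\be_k$, $1\leq j\leq s$, and we repeat one of them if $s$ is odd. Chaining \eqref{pet1} and \eqref{pet2} proves the lemma.
\end{proof}

\end{document}
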